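# Loop Detection and the Cost of Computing the Well-Founded Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Brass, Dix, Freitag and Zukowski compute the well-founded model of a ground program of size $m$ in time $O(m^2)$, most of which goes into repeated loop detection. We give faster algorithms and superlinear lower bounds.

For $n$ head atoms and $p$ rules, time $O(m+np)$ suffices. If each rule has at most $r$ recursive positive body atoms, with $r$ fixed, the time drops to $O(m+p\log p+n^{1+1/r}p^{1-1/r})$. For linear recursion it is $m^{1+o(1)}$.

Nonlinear recursion meets a barrier. If programs may call a built-in function given by an oracle, the number of queries needed for the well-founded model is $m^{3/2}$, up to logarithmic factors. Both bounds are unconditional. With a hash function in place of the oracle, the hard instances become ordinary programs. For the incremental form of loop detection the exponent is $2$, and a truly subquadratic algorithm for ordinary programs would speed up the satisfiability test for general circuits. The exact time needed for the well-founded model of ordinary programs remains open.

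## 1 Introduction

Deductive databases and answer set solvers both rely on the well-founded semantics (Van Gelder *et al.*, 1991). Brass *et al.* (2001) compute it with five program transformations. Four of them take linear time altogether. The fifth, *loop detection*, takes linear time per application and may be needed linearly often. This gives their bound $O(m^2)$ for a ground program of size $m$.

Let $n$ be the number of head atoms and $p$ the number of rules. The best finer bounds known to us are these:

- The alternating fixpoint procedure takes time $O(nm)$ (Van Gelder, 1993).
- With at most two positive atoms per body, time $O(m+n^{4/3}p^{2/3})$ suffices (Berman *et al.*, 1995). With at most one, time $O(m+n^2)$ suffices (Lonc & Truszczyński, 2001).
- The standard translation into Büchi games gives $O(m+p^2)$ (Chatterjee & Henzinger, 2012) and $O(m^2/\log m)$ (Chatterjee *et al.*, 2003).

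We improve the polynomial bounds in this list. The *rank* of a program is the largest number of recursive positive atoms in a rule body.

| Programs | Deterministic time | Result |
|---|---|---|
| all | $O(m+np)$ | Theorem 4 |
| fixed rank $r$ | $O(m+p\log p+n^{1+1/r}p^{1-1/r})$ | Theorem 6 |
| rank 1 | $m^{1+o(1)}$ | Theorem 7 |

One would like the last bound for all programs, and the second half of the paper explains what stands in the way. We construct programs of rank 2 whose well-founded model solves a search puzzle for a hash function. If the function is random, the puzzle needs about $m^{3/2}$ evaluations, and this exponent is exact for programs with oracle calls (Theorem 15). We know of no earlier superlinear lower bound of this kind for the well-founded model. We also show that keeping the result of loop detection up to date has exponent 2 (Theorem 18).

Two limits should be stated at once. For rank 2 and $m=O(n)$ we do not improve the known running time. And the lower bounds are unconditional only in the presence of an oracle; for ordinary programs they are reductions.

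Section 2 fixes notation. Section 3 isolates the task of a loop detector, and Section 4 gives three detectors. Section 5 builds the gadget used for the lower bounds of Sections 6 and 7. Section 8 reviews related work, and Section 9 closes. The longer proofs are in the appendices.

## 2 Preliminaries

A program $P$ is a finite list of ground normal rules. Its size $m$ counts literal occurrences, heads included, so $n\le p\le m$. Atoms are integers of magnitude $O(m)$, and time is measured on a word RAM. The least model of a definite program can be found in linear time (Dowling & Gallier, 1984).

The *positive dependency graph* has an edge from each positive body atom to the head of its rule. For a rule $\rho$, let $rec(\rho)$ be the set of its positive body atoms that lie in the strongly connected component (SCC) of its head. The *rank* of $P$ is $\max_\rho|rec(\rho)|$. A rule is *nonlinear* if $|rec(\rho)|\ge2$.

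We use two descriptions of the well-founded model $W_P^*$.

First, call a set $X$ of atoms *unfounded* for a partial interpretation $I$ if every rule with head in $X$ has a body literal false in $I$ or a positive body atom in $X$. Let $W_P(I)$ consist of the heads of rules with true bodies and the negated atoms of the greatest unfounded set. The operator $W_P$ is monotone, and $W_P^*$ is its least fixpoint (Van Gelder *et al.*, 1991).

Second, let $\Gamma(J)$ be the least model obtained after deleting the rules with a negated atom in $J$ and dropping the other negative literals. Let $K_0$ be the least model of the definite rules, $U_i=\Gamma(K_i)$ and $K_{i+1}=\Gamma(U_i)$. The sets $K_i$ increase to the set of atoms true in $W_P^*$ (Van Gelder, 1993).

The program remainder of Brass *et al.* (2001, Theorem 24) can be read off $W_P^*$ in linear time, so our upper bounds apply to it as well.

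## 3 Partial Loop Detection

As Lonc and Truszczyński (2001) observed, there is no need to find the greatest unfounded set in every step. We add that only recursive body atoms have to be inspected.

*Definition 1 (Detector)*
A *state* consists of a set $K$ of true atoms and a set $F$ of false atoms. A rule is *live* if none of its body literals is false, and *dead* otherwise. A *trap* is a set $X$ of atoms outside $F$ such that $X$ meets $rec(\rho)$ for every live rule $\rho$ with head in $X$. A *detector* returns a nonempty trap or reports that there is none.

Start with $K=\emptyset$ and let $F$ contain the atoms that head no rule. Then repeat two steps:

1. Close $K$ under the rules whose bodies are true.
2. Call the detector. If it returns a trap, add the trap to $F$. Otherwise stop.

When a trap is added to $F$, all live rules with head in the trap die. Unions of traps are traps, so there is always a greatest trap, computable as the complement of a least model.

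*Lemma 2 (Correctness)*
The procedure computes $W_P^*$ and takes time $O(m)$ outside the detector.

*Proof*
Traps are unfounded, so by monotonicity the state stays inside $W_P^*$.

Suppose that the final state has an unfounded set $G\not\subseteq F$. Among the SCCs that meet $G-F$, choose one, $\mathcal C$, that cannot be reached from another. A live rule with head in $(G-F)\cap\mathcal C$ has a positive body atom in $G$. That atom is outside $F$ because the rule is live, so it lies in $\mathcal C$. Hence $(G-F)\cap\mathcal C$ is a nonempty trap, a contradiction. The final state is therefore closed under $W_P$ and contains $W_P^*$.

With one counter per rule and one occurrence list per atom, each literal is handled a constant number of times. □

*Example 3 (Many Small Traps)*
Take the rules $a_i\leftarrow a_i$, $\;b_i\leftarrow\mathbf{not}\,a_i$ and $a_{i+1}\leftarrow\mathbf{not}\,b_i$. The set $\{a_{i+1}\}$ becomes a trap only after $a_i$ has been made false. Scanning the whole program for each trap takes quadratic time, although the rank is 1.

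## 4 Three Detectors

The first detector adapts the degree hierarchy of Chatterjee and Henzinger (2012). It charges the search to the rules that die.

*Theorem 4 (Arbitrary Programs)*
The well-founded model can be computed in time $O(m+np)$.

*Proof*
For each atom $A$, maintain the number of live rules with head $A$ and the list of live rules $\rho$ with $A\in rec(\rho)$. This costs $O(m)$ in total. Let $\Lambda_s$ be the set of atoms outside $F$ whose list has length at most $s$.

The greatest trap inside $\Lambda_s$ can be found in time $O(ns)$. Start with $X=\Lambda_s$. Using the lists, compute $|rec(\rho)\cap X|$ for the rules where it is positive, and count these rules for each head. While some $A\in X$ has a count below its number of live rules, remove $A$ and update the counts along its list.

The detector tries $s=1,2,4,\dots$ until it finds a nonempty trap or has tried some $s\ge p$. A first success at $s>1$ costs $O(ns)$. The trap found is not contained in $\Lambda_{s/2}$, so more than $s/2$ rules die. These calls cost $O(np)$ together. There are at most $n$ successes at $s=1$, each costing $O(n)$. The one unsuccessful call costs $O(np)$. □

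For bounded rank, the rules for one head can be replaced by a summary that is exact for small traps. Such summaries come from the sunflower lemma (Erdős & Rado, 1960). The work lies in maintaining them while rules die.

*Lemma 5 (Kernels)*
Fix the rank $r$ and let $s\ge1$. In total time $O(m)$ for preparation, and $O(p)$ for each value of $s$, one can maintain for every head $A$ a family $\mathcal K_s(A)$ of $O(s^r)$ sets with the following properties.

1. For every live rule $\rho$ with head $A$, some member of $\mathcal K_s(A)$ is contained in $rec(\rho)$.
2. If $|X|\le s$ and $X$ meets $rec(\rho)$ for every live rule $\rho$ with head $A$, then $X$ meets every member of $\mathcal K_s(A)$.

*Proof*
See Appendix A.

*Theorem 6 (Bounded Rank)*
For fixed $r\ge1$, the well-founded model of a program of rank $r$ can be computed in time $O(m+p\log p+n^{1+1/r}p^{1-1/r})$.

*Proof*
Let $s^*$ be the largest power of two with $n(s^*)^r\le p$. Maintain the kernels for $s=1,2,4,\dots,s^*$, at total cost $O(m+p\log p)$.

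Let $X_s$ be the greatest set of atoms outside $F$ that meets every member of $\mathcal K_s(A)$ for each $A\in X_s$. It is the complement of a least model and is found in time $O(ns^r)$. By property 1 it is a trap. By property 2 it contains every trap of size at most $s$.

The detector returns the first nonempty $X_s$. If there is none, it computes the greatest trap in time $O(p)=O(n(s^*)^r)$. A trap first found at level $s$ has more than $s/2$ atoms, and a trap found in the last step has more than $s^*$. Each atom made false is therefore charged $O(n(s^*)^{r-1})$. The total is $O(n^2(p/n)^{1-1/r})$, plus $O(p)$ for the unsuccessful call. □

For $r=2$ the main term is $n^{3/2}p^{1/2}$, against $n^{4/3}p^{2/3}$ in Berman *et al.* (1995).

For rank 1 we apply a result of van den Brand *et al.* (2024): in a directed graph with $M$ edges undergoing edge deletions, the set of vertices reachable from a fixed source can be maintained explicitly and deterministically in total time $M^{1+o(1)}$.

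*Theorem 7 (Linear Recursion)*
The well-founded model of a program with $p_2$ nonlinear rules can be computed in time $m^{1+o(1)}+O(p_2m)$.

*Proof*
Form a graph on the head atoms, the rules and a source. A rule $\rho$ has an edge to its head, which is deleted when $\rho$ dies. It has an incoming edge from its recursive atom if $|rec(\rho)|=1$, and from the source otherwise.

The unreachable atoms outside $F$ form a trap. If this trap is nonempty, the detector returns it. Otherwise it computes the greatest trap $G$ in time $O(m)$.

Suppose that $G\neq\emptyset$, and follow a path from the source until it first enters $G$. The last rule on this path is live and has a recursive atom in $G$, but its incoming edge does not come from $G$. So the rule is nonlinear, and it now dies. Hence $G$ is computed at most $p_2+1$ times. □

## 5 Test Networks

We represent bit strings in the usual dual-rail form, with a pair of atoms $a_j^0,a_j^1$ for each position. A set of atoms *encodes* $x$ if it contains exactly $a_j^{x_j}$ from the $j$-th pair, for every $j$.

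A circuit of fan-in two becomes a definite program of proportional size, with one pair per wire and one rule per row of each gate's truth table. This program turns the encoding of an input into the encoding of the output. We also allow a function to be supplied from outside.

*Definition 8 (Built-in Call)*
Let $H:\{0,1\}^\lambda\to\{0,1\}^\lambda$. A *call* has $\lambda$ input pairs and $\lambda$ output pairs, and it contributes $4\lambda$ to the size of the program. It derives

- nothing, if neither atom of some input pair holds;
- the encoding of $H(x)$, if the inputs encode $x$;
- all output atoms, in the remaining case.

The output atoms of a call are derived in no other way. An algorithm sees the program and learns values of $H$ by *queries*.

A call is monotone, so it abbreviates a set of definite rules and the semantics needs no change. A least model costs at most one query per call, because a growing set of input atoms encodes at most one string.

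The following gadget sends a message to many tests and checks that one of them accepts. The aim is to use the same tests for many messages.

*Definition 9 (Test Network)*
Let $L=2^k$, let $R\le L$ be a power of two, and let $C_u$, $u\in\{0,1\}^k$, be tests on $d$-bit messages.

The *nodes* are the pairs $(i,x)$ with level $0\le i\le k$ and $x\in\{0,1\}^k$. A *link* leads down from $(i-1,x)$ to $(i,x')$ if $x$ and $x'$ agree outside position $i$. This is the butterfly graph. The *sources* $s_1,\dots,s_R$ are the nodes of level 0 whose string vanishes outside its last $\log_2R$ positions. The node $(k,u)$ is the *leaf* $u$. There is a unique downward path $\pi(t,u)$ from $s_t$ to $u$.

The network has the following rules, for all rounds $t\le R$, positions $j\le d$, bits $\beta$ and links from $v$ down to $w$:

$$
\begin{aligned}
&c_1. && c_{t+1}\leftarrow c_t,\ ok(s_t). &&\text{(clock rules)}\\
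&msg(s_t,j,\beta)\leftarrow c_t. && &&\text{(source rules)}\\
&msg(w,j,\beta)\leftarrow msg(v,j,\beta). && ok(v)\leftarrow ok(w). &&\text{(link rules)}
\end{aligned}
$$

At each leaf $u$, the program for $C_u$ reads the $msg$ pairs and derives $ok(u)$ on output 1.

To *load* a message $q$ at $s_t$ is to delete the source rules at $s_t$ with $\beta\ne q_j$. To *cut* a link is to delete its rules. A path is *intact* if none of its links is cut. It is *isolated* if it is intact and every other link touching it is cut.

*Lemma 10 (Few Blocked Leaves)*
Fix $t$, and fix at most one path from each of the other sources. Then $\pi(t,u)$ meets one of these paths for at most $kR$ leaves $u$.

*Proof*
At level $i$, the path $\pi(t,u)$ visits the node whose first $i$ bits are those of $u$ and whose other bits are those of $s_t$. Put $\ell=k-\log_2R$. For $i\le\ell$, no other source agrees with $s_t$ on the last $k-i$ bits. For $i>\ell$, fewer than $2^{i-\ell}$ do, and each blocks $2^{k-i}$ leaves at this level. So each level $i>\ell$ blocks at most $R$ leaves. □

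*Lemma 11 (One Round)*
Suppose that for each $t'<t$ a message is loaded at $s_{t'}$ and an intact path $\pi(t',u_{t'})$ leads to a leaf that accepts it. Then $c_t$ is derivable.

If moreover these paths are isolated and $q$ is loaded at $s_t$, then $c_{t+1}$ is derivable if and only if $C_u(q)=1$ for some $u$ with $\pi(t,u)$ intact.

*Proof*
The first claim and the "if" direction follow by sending each message down its path and $ok$ back up.

For the converse, remove the rule for $c_{t+1}$. Then $ok(s_t)$ is still derivable, and only $s_1,\dots,s_t$ emit messages. The derivation of $ok(s_t)$ gives an intact path $\pi(t,u)$ with $ok(u)$ derivable. This path avoids the isolated paths, and the earlier messages never leave those paths. So the $msg$ atoms at $u$ encode exactly $q$, and $C_u(q)=1$. □

## 6 A Lower Bound for the Well-Founded Model

We run many networks side by side. In every round, all but four of them contain a new accepting leaf. The four exceptions fail, and their names form a key. The key decrypts the positions of the accepting leaves, so that the program can isolate their paths and reuse the surviving networks. An algorithm that lacks the key has to search.

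*Definition 12 (Key Puzzle)*
Let $L=2^k$, and let $R$ be the largest power of two with $2kR\le L$. Let $H:\{0,1\}^\lambda\to\{0,1\}^\lambda$ with $\lambda\ge10k$; tuples are written as $\lambda$-bit strings. There are $8R$ *blocks*, divided into four groups of $2R$. Make the following independent choices.

- Choose keys $\kappa_1,\dots,\kappa_R$, each consisting of one block from each group, uniformly subject to no block being used twice.
- For each block $b$, choose leaves $u_{1,b},\dots,u_{R,b}$, uniformly subject to the paths $\pi(t,u_{t,b})$ being pairwise disjoint. Such leaves exist by Lemma 10.

The *instance* consists of the strings

$$
y_{t,b}=\begin{cases}H(0,t,b,u_{t,b})&\text{if }b\notin\kappa_t,\\ \text{a fresh uniform string}&\text{if }b\in\kappa_t,\end{cases}
\qquad z_{t,b}=u_{t,b}\oplus H(1,t,b,\kappa_t)_{1..k}.
$$

The task is to find all keys. The instance is *valid* if $H(0,t,b,u)\neq y_{t,b}$ for all $t$, all $b\in\kappa_t$ and all $u$.

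For every $H$, the probability of an invalid instance is at most $4RL2^{-\lambda}=o(1)$.

*Theorem 13 (Reduction)*
Let $H$ be computed by a given circuit of size $S\ge\lambda$. From an instance one can construct, in time $O(L^2S)$, a normal program of size $O(L^2S)$ with at most two positive atoms per body. If the instance is valid, the keys can be read off the true atoms of its well-founded model. With built-in calls in place of the circuit, the size is $O(L^2\lambda)$.

*Proof*
See Appendix B.

*Lemma 14 (Hardness of the Puzzle)*
Let $H$ be uniformly random and $k$ large. An algorithm that finds all keys with probability at least $1/2$ makes more than $LR^2/256=\Omega(L^3/k^2)$ queries in the worst case.

*Proof*
See Appendix B.

*Theorem 15 (Query Complexity of the Well-Founded Model)*
Consider programs of size at most $m$ with built-in calls.

1. Every randomized algorithm that computes the well-founded model with probability at least $2/3$ needs $\Omega(m^{3/2}/\log^4m)$ queries.
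2. A deterministic algorithm with unrestricted computation between queries needs only $O(m^{3/2})$ queries.

*Proof*
For part 1, take $\lambda=10k$. Theorem 13 gives programs of size $O(L^2k)$, and the algorithm finds the keys with probability $2/3-o(1)$. Now apply Lemma 14. Part 2 is proved in Appendix B. □

So no method that remains valid in the presence of built-in functions runs in almost-linear time. For ordinary programs, Theorem 13 gives the following at once.

*Corollary 16 (Ordinary Programs)*
Suppose that the well-founded model of programs of rank at most 2 can be computed in time $O(m^{3/2-\varepsilon})$, where $0<\varepsilon\le1/2$. Then for every $H$ given by circuits of size $L^{o(1)}$, the key puzzle can be solved in time $L^{3-2\varepsilon+o(1)}$.

Ordinary programs thus need time $m^{3/2-o(1)}$, provided that a single efficiently computable family $H$ makes the puzzle about as hard as a random function does. This proviso is an instance of the random oracle heuristic (Bellare & Rogaway, 1993). It is an assumption, and we do not derive it from a more standard one.

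## 7 Incremental Loop Detection

Loop detection removes the atoms that the live rules cannot derive when negative literals are ignored (Brass *et al.*, 2001, Lemma 18). A natural way to speed it up is to keep this set current while rules die. Theorem 7 does so for rank 1.

*Definition 17 (Incremental Loop Detection)*
The input is a definite program of size $m$ and a goal atom $g$. Rules are then deleted one at a time. After each deletion, and before seeing the next, the algorithm must say whether $g$ is still derivable.

We allow randomized algorithms for which each answer is correct with probability at least $2/3$ on every fixed deletion sequence. The *total cost* is the expected cost of the whole sequence, including preprocessing.

Total time $O(nm)$ is achievable (Ausiello *et al.*, 1997). Here the quadratic bound is the right one.

*Theorem 18 (Quadratic Cost)*

1. With built-in calls, incremental loop detection needs $\Omega(m^2/\log^5m)$ queries in total.
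2. Suppose that it can be done in total time $O(m^{2-\varepsilon})$, where $0<\varepsilon\le1$, for ordinary programs with at most two body atoms per rule. Then for every size bound $S(\nu)=2^{o(\nu)}$, satisfiability of Boolean circuits with $\nu$ inputs and $S(\nu)$ gates can be decided in time $2^{(1-\varepsilon/6+o(1))\nu}$. The algorithm is a deterministic RAM with $2^{(2/3+o(1))\nu}$ bits of advice that depend only on $\nu$.

*Proof*
See Appendix C.

By Theorems 15 and 18, incremental loop detection needs polynomially more queries than the well-founded model itself. The algorithm of Theorem 15 gains by not verifying after every step that the remaining atoms are derivable. The detectors of Theorems 4 and 6 skip this verification too.

## 8 Discussion

### *Büchi Games*

A definite program is an alternating reachability game, in which one player chooses rules and the other chooses body atoms. Theorem 18 therefore also applies to decremental Büchi games. Unless circuit satisfiability can be sped up as described there, the linear amortized update time of Chatterjee and Henzinger (2012) has the optimal exponent on sparse graphs.

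Earlier conditional lower bounds concern conjunctions of several Büchi objectives (Chatterjee *et al.*, 2016). Parys (2013) proves a nearly quadratic query bound for two nested fixpoints, in a model where the whole operator is hidden. In Theorem 15 the program is explicit, and only one function of logarithmic arity is hidden.

### *Query Complexity*

Hiding a certificate behind the answer to a hard search follows the pointer functions of Göös *et al.* (2015) and the cheat sheets of Aaronson *et al.* (2016). The upper bound in Theorem 15 refines the argument of Blum and Impagliazzo (1987) that opposing certificates intersect. The use of one fixed family of tests for all satisfiability instances in Theorem 18 is related to Abboud and Vassilevska Williams (2021).

### *Choice of Assumptions*

The Exponential Time Hypothesis and its strong form were announced to be false in October 2026 (OpenAI, 2026; see also Chukhin, 2026). We use neither. Theorem 18 concerns circuits whose size $S$ may far exceed the number of inputs, so a $2^{o(S)}$ algorithm would not give its conclusion. We know of no algorithm that does.

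A similar reduction from satisfiability should not be expected for the well-founded model itself. The traps found in Section 3 form a certificate that can be checked in linear time: checking a trap kills the rules inspected, and one more pass checks the final state. Such certificates are a known obstacle to fine-grained reductions (Carmosino *et al.*, 2016).

## 9 Conclusion

The quadratic bound of Brass *et al.* (2001) can be lowered to almost-linear time for linear recursion. It can also be improved by polynomial factors for programs with long bodies, or with bounded rank and many rules per atom.

For programs with built-in calls, the query exponent is exactly $3/2$ for the well-founded model and exactly $2$ for incremental loop detection. Whether all ordinary programs can be evaluated in time $O(m^{2-\varepsilon})$ remains open. Part 2 of Theorem 15 does not settle this, since it searches exhaustively between queries. It does show that counting oracle queries cannot rule such an algorithm out.

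## A Proofs of Section 4

*Proof of Lemma 5.*
Fix a head $A$ with $p_A$ rules. We group sets into *clusters*. A cluster consists of sets of one size $j$ that all contain a set $Y$ with $|Y|<j$, its *core*.

A set is *present* if it equals $rec(\rho)$ for a live rule $\rho$ with head $A$, or if it is the core of a cluster. A counter records the number of such reasons. Each present set is either *free* or a member of exactly one cluster. The kernel $\mathcal K_s(A)$ is the family of free sets. We maintain the following invariant:

$(*)$ whenever $|Y|<j$, fewer than $(2s)^{j-|Y|}$ free sets of size $j$ contain $Y$.

**Updates.** A set $Z$ of size $j$ that becomes present is made free. If $(*)$ now fails for some $Y\subset Z$, we form a cluster with core $Y$ from the $(2s)^{j-|Y|}$ free $j$-sets that contain $Y$. Since $Z$ is among them, $(*)$ holds again. By $(*)$ before the insertion, each atom outside $Y$ lies in at most $(2s)^{j-|Y|-1}$ members of the cluster. (For $|Y|=j-1$ this holds because the members are distinct.)

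A set that ceases to be present is removed. When a cluster has lost half of its members, it is dissolved, and its remaining members are made free one at a time as above. Forming or dissolving a cluster changes only the counter of a smaller set, so we process the sizes in decreasing order.

**Properties.** Taking $Y=\emptyset$ in $(*)$ gives $|\mathcal K_s(A)|=O(s^r)$. Every present set contains a free set, by induction on its size. This is property 1.

Let $X$ be as in property 2. We show by downward induction on size that $X$ meets every present set. Only cores need an argument. If $X$ missed the core $Y$ of a cluster of $j$-sets, it would meet at most $s(2s)^{j-|Y|-1}$ members, which is half of the original number. More than half remain, and $X$ meets all of them by induction. This is a contradiction.

**Time.** Let $a_j$ count the occasions on which a $j$-set becomes present. A dissolved cluster frees only as many members as it has lost, so $j$-sets are made free at most $2a_j$ times. Each cluster uses at least two of them, so at most $a_j$ clusters of $j$-sets are ever formed. Hence $a_j\le p_A+\sum_{j'>j}a_{j'}$, and $a_j\le2^rp_A$.

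All sets involved are subsets of some $rec(\rho)$. Radix sort names them in advance, with pointers to their subsets, in time $O(m)$ over all heads. For each $j$ and $Y$, keep a doubly linked list of the free $j$-sets containing $Y$, together with its length. Making a set free or non-free then takes $O(2^r)$ steps. The total is $O(p_A)$. □

## B Proofs of Section 6

*Proof of Theorem 13.*
For each block $b$, take a test network with the tests
$$C_u(t,y)=1\iff H(0,t,b,u)=y,$$
and load $(t,y_{t,b})$ at $s_t$ for every $t$. Write $c(b,t)$ for its clock atoms. Add the literal $\mathbf{not}\,cut(b,e)$ to every rule of every link $e$.

The following *control rules* identify the keys. Here $\gamma$ is the group of $b$, and $b_i$ is the $i$-th bit of its index within the group.

$$
\begin{aligned}
fresh(1,b)&.\\
key(t,b)&\leftarrow fresh(t,b),\ \mathbf{not}\,c(b,t+1).\\
bit(t,\gamma,i,b_i)&\leftarrow key(t,b).\\
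fresh(t+1,b)&\leftarrow fresh(t,b),\ bit(t,\gamma,i,1-b_i).
\end{aligned}
$$

For each $t$ and $b$, a further control circuit reads a key $\kappa$ from the $bit$ atoms of round $t$. It writes $z_{t,b}\oplus H(1,t,b,\kappa)_{1..k}$ to the pairs $dir(b,s_t,j,\cdot)$, $j\le k$.

Finally, let $e$ be a link from $v$ down to a node $w$ of level $i$, and let $\beta$ be the $i$-th bit of $w$. Add the control rules

$$
\begin{aligned}
on(b,e)&\leftarrow dir(b,v,i,\beta).\\
dir(b,w,j,\beta')&\leftarrow on(b,e),\ dir(b,v,j,\beta').\\
cut(b,e')&\leftarrow on(b,e).
\end{aligned}
$$

Here $j$ and $\beta'$ are arbitrary, and $e'\ne e$ ranges over the links with the same upper end or the same lower end as $e$.

The size is $O(RL(k\lambda+S))=O(L^2S)$. The argument below uses only that the circuits are monotone and map encodings to encodings, so it applies to built-in calls as well. Assume that the instance is valid.

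**The control rules.** For a set $D$ of clock atoms, let $Ctrl(D)$ be the least model of the control rules when $\mathbf{not}\,c$ holds exactly for $c\in D$. It is monotone in $D$. Put
$$D^*=\{c(b,t+1)\mid b\in\kappa_1\cup\dots\cup\kappa_t\}.$$

By induction on $t$, the following hold in $Ctrl(D^*)$:

- $fresh(t,b)$ holds exactly for $b\notin\kappa_1\cup\dots\cup\kappa_{t-1}$;
- $key(t,b)$ holds exactly for $b\in\kappa_t$;
- the $bit$ atoms of round $t$ encode $\kappa_t$.

So the $dir$ atoms at $s_t$ encode $u_{t,b}$. The planted paths $\pi(t,u_{t,b})$ of one block are disjoint. By induction on the level, the encoding of $u_{t,b}$ therefore reaches exactly the nodes of $\pi(t,u_{t,b})$, and $on$ holds exactly for the links of planted paths. Consequently the $cut$ atoms isolate every planted path and cut none of their links.

The derivations for rounds $1,\dots,t$ use only the atoms $c(b,t'+1)$ with $t'\le t$ and $b\in\kappa_{t'}$. Whenever $D$ contains these atoms, $Ctrl(D)$ contains the keys of those rounds and the cuts that isolate their paths.

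**The alternating fixpoint.** Let $D_i$ be the set of clock atoms outside $U_i$. Control rules have only control atoms as positive subgoals, and network rules only network atoms. So the control part of $K_0$ is $Ctrl(\emptyset)$, and that of $K_{i+1}$ is $Ctrl(D_i)$. The network part of $U_i$ is the least model of the networks with the cuts in $K_i$.

First, the control part of every $K_i$ lies in $Ctrl(D^*)$. This is clear for $i=0$. If it holds for $i$, then all planted paths are intact. By Lemma 11, all clock atoms outside $D^*$ lie in $U_i$. So $D_i\subseteq D^*$, and the claim holds for $i+1$.

Second, $K_t$ contains the keys of rounds $1,\dots,t$ and isolates their paths. Assume this for $t-1$, and let $b\in\kappa_t$. The block $b$ is in no earlier key, so its planted leaves accepted in all earlier rounds. By validity, none of its leaves accepts in round $t$. Lemma 11 gives $c(b,t+1)\in D_{t-1}$. The sets $D_i$ increase, so $D_{t-1}$ also contains the clock atoms needed for the earlier rounds. The claim for $t$ follows.

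Hence $key(t,b)$ is true in the well-founded model exactly when $b\in\kappa_t$. □

*Proof of Lemma 14.*
We may assume that the algorithm is deterministic and makes at most $Q$ queries. Each query names at most one round, so some round $t$ receives at most $Q/R$ queries in expectation. Stop the algorithm before it exceeds $\sigma=8Q/R$ queries of round $t$. By Markov's inequality, it still outputs $\kappa_t$ with probability at least $3/8$.

Condition on all choices of the other rounds and on $H$ outside round $t$. Then $\kappa_t$ is uniform on a product of four sets, each of size at least $R$. By Lemma 10, each $u_{t,b}$ is uniform on a set of at least $L/2$ leaves. These variables are independent.

Round $t$ can now be generated as follows. Choose all $y_{t,b}$ and $z_{t,b}$ and the values of $H$ in round $t$ uniformly. Then overwrite

- $H(0,t,b,u_{t,b})$ with $y_{t,b}$, for $b\notin\kappa_t$;
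- $H(1,t,b,\kappa_t)_{1..k}$ with $z_{t,b}\oplus u_{t,b}$, for all $b$.

In the *ideal run*, we instead make the first overwrite for all $b$ and omit the second. The ideal run is independent of $\kappa_t$. It agrees with the real run until the algorithm queries either $(0,t,b,u_{t,b})$ with $b\in\kappa_t$, or a point $(1,t,b,\kappa_t)$.

Call a block $b$ *hit* once the ideal run has queried $(0,t,b,u_{t,b})$. Condition on the run so far and on which queries were hits. For a block not yet hit, $u_{t,b}$ is uniform on its untried admissible leaves. So a query to a block that has received fewer than $L/4$ queries hits it with probability at most $4/L$. At most $4\sigma/L$ blocks receive $L/4$ queries or more. The expected number of blocks hit is therefore at most $8\sigma/L$.

A given block lies in $\kappa_t$ with probability at most $1/R$. A given tuple, whether queried or output, equals $\kappa_t$ with probability at most $R^{-4}$. Hence

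$$\frac38\le\frac{8\sigma}{LR}+\frac{\sigma+1}{R^4}.$$

Since $R>L/(4k)$, the right side is at most $1/4+o(1)$ if $\sigma\le LR/32$. So $\sigma>LR/32$, and $Q>LR^2/256$. □

*Proof of Theorem 15, part 2.*
Regard each call as the set of rules it abbreviates. We run the procedure of Section 3 with unfounded sets outside $F$ in place of traps; it computes $W_P^*$ by the definition of $W_P$. All executions of step 1 together use at most one query per call.

Let $h=\lceil\sqrt m\rceil$, and let $G$ denote the current greatest unfounded set outside $F$. Call a nonempty set $X$ of at most $h$ atoms outside $F$ *plausible* if it is unfounded for some function that agrees with the answers received so far.

To *test* $X$, inspect each call with an output atom in $X$. If its input atoms outside $X\cup F$ encode a string, query that string. This decides with at most $h$ queries whether $X$ is unfounded. If it is, add $X$ to $F$ and run step 1.

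The algorithm works in periods. In each period it tests a largest plausible set, $h$ times or until there is none. It then computes $G$ with at most $m$ queries. If $G=\emptyset$ it stops. Otherwise it adds $G$ to $F$ and runs step 1. A period costs $O(m)$ queries, so it suffices to show that there are $O(\sqrt m)$ periods.

If $|G|>h$ at some moment of a period, then more than $h$ atoms become false in that period. There are at most $m/h$ such periods. In every other period $G$ is empty or plausible throughout, so the period is the last one or contains $h$ tests. At most $m$ tests succeed. It remains to show that at most $m$ tests fail at moments when $|G|\le h$.

Let $M_1\supseteq M_2\supseteq\dots\supseteq M_N$ be the least models of the live rules, with negative literals dropped, at the times of the tests. List $M_N$ in an order of derivation, extend the list to $M_{N-1}$, and so on. Every atom of $M_\tau$ is then derived from earlier atoms by a rule that is live at test $\tau$.

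Call a string *critical* if the inputs of some call encode it in some prefix of this list. Each call has at most one such string, so there are at most $m$ critical strings.

Suppose that test $\tau$ fails on $X$ while $|G|\le h$. Then $X\neq G$ and $|X|\ge|G|$, so $X\not\subseteq G$. Hence $X$ meets $M_\tau$. The first atom $A$ of $X$ in the list is derived by a live rule from atoms outside $X\cup F$.

Since $X$ was plausible, this rule is not an ordinary rule, so $A$ is an output of a call. For the same reason, the inputs of that call outside $X\cup F$ do not include both atoms of any pair. They therefore encode a string $x$. The inputs that precede $A$ in the list also encode $x$, so $x$ is critical.

The value $H(x)$ derives $A$, so it was unknown before the test; otherwise $X$ would not have been plausible. The test queries it. Thus every such failure queries a new critical string. □

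## C Proofs of Section 7

*Proof of Theorem 18.*
Take one test network and add the rules $g\leftarrow c_t$ for $t\le R+1$. In round $t$, a *probe* with message $q$ loads $q$ at $s_t$ and then deletes $g\leftarrow c_t$. After the probe, $g$ is derivable exactly when $c_{t+1}$ is. A round is completed by isolating an intact path to an accepting leaf.

Given the completed rounds before $t$, call $q$ *good* if $C_u(q)=1$ for some $u$ with $\pi(t,u)$ intact. By Lemma 11, the correct answer after the probe is "derivable" exactly for good $q$. By Lemma 10, at most $kR$ leaves are *blocked*, that is, have no intact path from $s_t$.

**Part 1.** Choose $R$ as in Definition 12, let $\lambda=10k$, and let $C_u(t,y)$ test whether $H(t,u)=y$. Then $m=O(Lk^2)$. Let $H$ be random. In round $t$, choose $u_t$ uniformly among the at least $L/2$ unblocked leaves, probe with $(t,y)$ for $y=H(t,u_t)$, and isolate $\pi(t,u_t)$. The correct answer after each probe is "derivable".

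Fix $t$. Couple this run with one that has the same $y$, but in which $H(t,u_t)$ is resampled. In the second run the correct answer after the probe is "not derivable", except with probability $L2^{-\lambda}$. The runs agree until $(t,u_t)$ is queried. So this query precedes the answer with probability at least $1/3-o(1)$.

Up to the answer, the second run is independent of $u_t$ given the earlier rounds. So $(t,u_t)$ is among its first $L/20$ queries of the form $(t,\cdot)$ before the answer with probability at most $1/10$. The same then holds for the first run.

Hence the first run makes more than $L/20$ queries of the form $(t,\cdot)$ with probability at least $1/5$, for large $k$. Summing over $t$ gives $\Omega(RL)=\Omega(m^2/\log^5m)$ expected queries.

**Part 2.** Put $k=\lfloor\nu/3\rfloor$ and $R=2^{k-\lceil\varepsilon k/2\rceil}$. Messages describe circuits with $k$ inputs and $O(S(\nu)+\nu)$ gates, and $C_u(q)$ evaluates the circuit $q$ on $u$. Then $d=L^{o(1)}$ and $m=L^{1+o(1)}$. For large $\nu$ we have $kR<L$, so a circuit that always outputs 1 is good in every round.

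Define a deletion sequence as follows. In each round, probe with the good message that maximizes the expected time of the probe, given the earlier rounds, and complete the round. This is one fixed sequence, so its expected time is $O(m^{2-\varepsilon})$. Hence there is a round $t$ in which the probe for *every* good message has expected time at most
$$\tau=O(m^{2-\varepsilon}/R)=L^{1-\varepsilon/2+o(1)}.$$

A *trial* runs the algorithm through the rounds before $t$, with a time limit of twenty times its bound on the expected total time. It stores the resulting memory and enough further random bits. Given $q$, it runs the probe for at most $20\tau$ steps and then undoes its changes to the memory. It accepts if neither limit was exceeded and the answer is "derivable".

By Markov's inequality, a good message is accepted with probability at least $2/3-1/10>0.56$. Any other message is accepted with probability at most $1/3$. By Hoeffding's inequality and a union bound over the $2^d$ messages, there are $O(d)$ fixed trials such that a message is good exactly when at least $45\%$ of them accept.

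The advice consists of these trials, stored in search trees, and the list of blocked leaves. Its length is $L^{2+o(1)}=2^{(2/3+o(1))\nu}$. A circuit $q$ with $k$ inputs is satisfiable exactly when it is good or some blocked leaf satisfies it. This is decided in time $(\tau+kR)L^{o(1)}=L^{1-\varepsilon/2+o(1)}$.

For a circuit with $\nu$ inputs, try all values of the other $\nu-k$ inputs. The total time is $2^{\nu-\varepsilon k/2+o(\nu)}=2^{(1-\varepsilon/6+o(1))\nu}$. □
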